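\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Inequalities for the $k$ largest eigenvalues of a graph]{Quadratic inequalities and sharp sum bounds for the $k$ largest eigenvalues of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_1 \ge \dots \ge \lambda_n$ be the eigenvalues of a graph.
For every $k \ge 2$ we give one quadratic inequality for $\lambda_1, \dots, \lambda_k$ and another for $\lambda_2, \dots, \lambda_{k+1}$.
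The case $k=2$ is a recent theorem of Paulin, and the second inequality is attained for $k=3,7,23$ as well.
We also show that
\[
\lambda_1+\lambda_2+\lambda_3 \le \frac{9+\sqrt5+2\sqrt{35}}{18}\, n-3,
\]
that $\lambda_1+\dots+\lambda_7 \le \frac{47}{27}n-7$, and that $\lambda_1+\dots+\lambda_{23} \le \frac{779}{275}n-23$, with optimal constants in all three cases.
The results extend to symmetric matrices with entries in $[0,1]$.
The quadratic inequalities come from a short rank argument, and the bounds for sums come from polynomial majorants on the sphere.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the joint behaviour of the $k$ largest adjacency eigenvalues of a graph.
Write $\lambda_1 \ge \dots \ge \lambda_n$ for the spectrum of a simple graph on $n$ vertices, and put $s_i = (\lambda_i+1)/n$.
Paulin \cite{Paulin} proved
\begin{equation} \label{eq:paulin}
s_1^2+s_1s_2+2s_2^2 \le s_1+s_2, \qquad 2(s_2^2+s_2s_3+s_3^2) \le s_2+s_3.
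\end{equation}
The first inequality contains $s_1+s_2 \le \frac87$, due to Kumar, Liu, Monterde, Pragada and Tait \cite{KLMPT} and, in this exact form, to Huang and Wei \cite{HW}. The constant $\frac87$ was conjectured in \cite{EMNA}.
The second contains Tang's bound $s_3 \le \frac13$ \cite{Tang}.
For general $k$, Mohar \cite{Mohar} showed $\lambda_1+\dots+\lambda_k \le \frac12(1+\sqrt k)n$; see \cite{SMD} for refinements involving the inertia.
The bound of Der\k{e}gowska and Lewandowska \cite{DL} on projection constants, used as by Sivashankar, Tang and Wakhare \cite{STW}, gives
\begin{equation} \label{eq:known}
\sum_{i=2}^{k+1} s_i \le \frac{\beta_k}{2}, \qquad \sum_{i=1}^{k} s_i \le \frac{1+\beta_k}{2}, \qquad \text{where } \beta_k = \frac{k+\sqrt{k+2}}{1+\sqrt{k+2}}.
\end{equation}

We extend both inequalities in \eqref{eq:paulin} to any number of eigenvalues (Theorem \ref{thmA}).
The first bound in \eqref{eq:known} turns out to be a single tangent hyperplane of one of our ellipsoids.
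We then find the supremum of $s_1+\dots+s_k$ for $k=3,7,23$ (Theorem \ref{thmS} and Corollary \ref{cor}).
The values are about $1.2816$, $1.7407$, $2.8327$, while \eqref{eq:known} gives about $1.3090$, $1.75$, $2.8333$.
To our knowledge this supremum was previously known only for $k \le 2$.

The passage from eigenvectors to weighted point sets, and the two reductions by which Theorem \ref{thmA} follows from Theorem \ref{thmB}, are taken from \cite{Paulin}.
Our rank argument descends from Gerzon's bound for equiangular lines \cite{LS} and from its use for isotropic measures by Bukh and Cox \cite{BC} and in \cite{DL}.
The new point is a normalization that removes the isotropy assumption.
The proof of Theorem \ref{thmS} builds on the linear programming method \cite{DGS}, which was applied to isotropic measures in \cite{Glazyrin} and \cite{STW}.
Our extremal configurations lie in a hemisphere, so the terms with negative coefficients cannot be discarded as usual. We expand around the extremal configuration instead.

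Throughout, $t_+ = \max(t,0)$, $J$ is the all-ones matrix, $A_G$ is the adjacency matrix of $G$, and $\|\cdot\|$ is the Frobenius norm.
For a symmetric matrix $A$ and a probability vector $p$ with positive entries, let $A_p = (\sqrt{p_ip_j}A_{ij})_{i,j}$.
Random vectors take finitely many values, and $x'$ denotes an independent copy of $x$.
A \emph{blow-up} of a graph replaces vertices by cliques and edges by complete joins.

The statements depend on each other as follows.
\[
\begin{array}{ccccc}
\text{Prop.\ \ref{propQ}} & \Longrightarrow & \text{Thm.\ \ref{thmB}} & \Longrightarrow & \text{Thm.\ \ref{thmA}} \\
\Downarrow & & & & \Downarrow \\
\text{Prop.\ \ref{propS}} & \Longrightarrow & \text{Thm.\ \ref{thmS}} & \Longrightarrow & \text{Cor.\ \ref{cor}}
\end{array}
\]

\section{Statement of the results}

\begin{theorem} \label{thmA}
Let $ns_1 \ge \dots \ge ns_n$ be the eigenvalues of a symmetric matrix $A \in [0,1]^{n\times n}$, and let $k \ge 2$.
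If $n \ge k$ and $s_k \ge 0$, then
\begin{equation} \label{eq:A1}
4\sum_{i=1}^{k} s_i^2 + \frac{2}{k(k-1)}\Big(s_1+2\sum_{i=2}^{k} s_i-1\Big)_+^2 \le (1+s_1)^2.
\end{equation}
If $n \ge k+1$ and $s_{k+1} \ge 0$, then
\begin{equation} \label{eq:A2}
4\sum_{i=2}^{k+1} s_i^2 + \frac{2}{k(k-1)}\Big(2\sum_{i=2}^{k+1} s_i-1\Big)_+^2 \le 1.
\end{equation}
\end{theorem}

\begin{remark}
For $k=2$, expanding the squares gives \eqref{eq:paulin} when the brackets are nonnegative. When a bracket is negative, the corresponding inequality in \eqref{eq:paulin} is trivial.

For every $k$, the maximum of $s_2+\dots+s_{k+1}$ under \eqref{eq:A2} is $\beta_k/2$, reached only at $s_2=\dots=s_{k+1}=\beta_k/(2k)$.
For $k = 2,3,7,23$ this point is realized by graphs built from $\binom{k+1}{2}$ equiangular lines in $\R^k$ (see \cite{Linz,STW}), so \eqref{eq:A2} is attained.
Away from the diagonal it is a new restriction.
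For example, it excludes $(s_2,s_3,s_4)=(0.33,0.33,0.14)$, which satisfies the second inequality in \eqref{eq:paulin} and the first in \eqref{eq:known}.
For $k \ge 3$ we do not claim that Theorem \ref{thmA} describes the whole attainable region.
\end{remark}

The next theorem gives the best linear bound on $s_1+\dots+s_k$ in three cases. Put
\[
\sigma_3 = \frac{9+\sqrt5+2\sqrt{35}}{18} = 1.281568\ldots, \qquad \sigma_7 = \frac{47}{27}, \qquad \sigma_{23} = \frac{779}{275}.
\]

\begin{theorem} \label{thmS}
With $A$ and $s_i$ as in Theorem \ref{thmA}, we have $s_1+\dots+s_k \le \sigma_k$ whenever $k \in \{3,7,23\}$ and $n \ge k$.
\end{theorem}

\begin{corollary} \label{cor}
For a graph with eigenvalues $\lambda_1 \ge \dots \ge \lambda_n$, Theorem \ref{thmA} holds with $s_i = (\lambda_i+1)/n$, and
\[
\lambda_1+\dots+\lambda_k \le \sigma_k n-k \qquad (k \in \{3,7,23\},\ n \ge k).
\]
Equality is attained for $k=7$ if $27 \mid n$, and for $k=23$ if $275 \mid n$.
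The maximum of $\lambda_1+\lambda_2+\lambda_3$ over graphs with $n$ vertices is $\sigma_3 n-3+O(1/n)$.
\end{corollary}

Theorem \ref{thmA} comes from the following result on signed matrices. Its case $k=2$ is in \cite{Paulin}.

\begin{theorem} \label{thmB}
Let $B \in [-1,1]^{n \times n}$ be symmetric, let $p$ be a positive probability vector, and let $k \ge 2$.
If $\alpha_1, \dots, \alpha_k \ge 0$ are eigenvalues of $B_p$, counted with multiplicity, then
\[
\sum_{i=1}^k \alpha_i^2 + \frac{2}{k(k-1)}\Big(\sum_{i=1}^k \alpha_i-1\Big)_+^2 \le 1.
\]
\end{theorem}

All of the above rests on two geometric inequalities. The first is a quantitative form of Gerzon's bound for vectors of arbitrary lengths.

\begin{proposition} \label{propQ}
Every random vector $x$ in $\R^k$ satisfies
\[
\E\,(|x^Tx'|-1)^2 \ge \binom{k+1}{2}^{-1} (\E|x|^2-1)_+^2.
\]
\end{proposition}

\begin{proposition} \label{propS}
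Let $k \in \{3,7,23\}$, and let $x$ be a random vector in $\R^k$ with $\E xx^T = I$. Then $\E\,(x^Tx')_+ \le \sigma_k$.
\end{proposition}

\section{Proofs}

\begin{proof}[Proof of Theorems \ref{thmA}, \ref{thmS} $\Rightarrow$ Corollary \ref{cor}]
The inequalities follow by taking $A=I+A_G$.
If $G$ is a blow-up of $G_0$ with parts of sizes $np_i$, then the spectrum of $(I+A_G)/n$ consists of that of $(I+A_{G_0})_p$ and zeros.

The Schl\"afli graph has $27$ vertices and spectrum $16^1, 4^6, (-2)^{20}$.
The complement of the McLaughlin graph has $275$ vertices and spectrum $162^1, 27^{22}, (-3)^{252}$ (see \cite{BvM} for both).
Their balanced blow-ups give $(17+6\cdot5)/27=\sigma_7$ and $(163+22\cdot28)/275=\sigma_{23}$.

For $k=3$ let $W$ be the wheel, that is, a $5$-cycle joined to a hub.
Give weight $1-q$ to the hub and $q/5$ to each other vertex, where $0<q<1$.
The eigenvalues of $(I+A_W)_p$ are $(1\pm\sqrt5)q/10$, each twice, together with those of
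\begin{equation} \label{eq:quot}
\begin{pmatrix} 1-q & \sqrt{q(1-q)} \\ \sqrt{q(1-q)} & 3q/5 \end{pmatrix}.
\end{equation}
Three of them are negative, and the others are $\theta_1,\theta_2,\theta_2$, where
\[
\theta_1 = \frac12-\frac q5+\sqrt{\frac14+\frac q5-\frac{9q^2}{25}}, \qquad \theta_2 = \frac{1+\sqrt5}{10}\,q.
\]
The maximum of $\theta_1+2\theta_2$ is $\sigma_3$, attained at
\begin{equation} \label{eq:q}
q = \frac5{18}+\frac{25}{18\sqrt7}.
\end{equation}
Near this point the sum of the three largest eigenvalues is a smooth function of the six weights.
By symmetry and the choice of $q$, it is stationary there on the simplex.
Rounding the weights to multiples of $1/n$ therefore changes it by $O(n^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} $\Rightarrow$ Theorem \ref{thmA}]
We prove \eqref{eq:A2} for the eigenvalues $s_i$ of $A_p$, with arbitrary positive $p$.
Let $B=2A-J$. Since $J_p$ is positive semidefinite of rank one, the $i$th largest eigenvalue of $B_p$ is at least $2s_{i+1}$.
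The left side in Theorem \ref{thmB} is increasing in each $\alpha_i \ge 0$, so \eqref{eq:A2} follows.

For \eqref{eq:A1} we may assume $s_1>0$.
Consider $A \oplus (1)$, with weight $\frac{1}{n(1+s_1)}$ on each old index and $\frac{s_1}{1+s_1}$ on the new one.
The weighted matrix has the eigenvalues $s_1,s_1,s_2,\dots,s_n$, each divided by $1+s_1$.
Applying \eqref{eq:A2} to it gives \eqref{eq:A1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propQ} $\Rightarrow$ Theorem \ref{thmB}]
Let $N=\binom{k+1}2$, $\Lambda=\diag(\alpha_1,\dots,\alpha_k)$ and $g=(\tr\Lambda-1)/(N-k)$.
If $g \le 0$, the claim follows from $\|B_p\| \le 1$. So let $g>0$, and put $C=\Lambda+gI$. Then $\tr C-1=Ng$.

Take orthonormal eigenvectors $v_1,\dots,v_k$ belonging to $\alpha_1,\dots,\alpha_k$.
Let $x$ take the value $x_i=p_i^{-1/2}C^{1/2}((v_1)_i,\dots,(v_k)_i)^T$ with probability $p_i$.
Then $\E xx^T=C$, $\E(x^Tx')^2=\tr C^2$, and
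\[
\E|x^Tx'| \ge \sum_{i,j}p_ip_jB_{ij}x_i^Tx_j=\tr(C\Lambda).
\]
Proposition \ref{propQ} now gives
\[
Ng^2 \le \tr C^2-2\tr(C\Lambda)+1 = kg^2-\tr\Lambda^2+1.
\]
Thus $\tr\Lambda^2+(N-k)g^2 \le 1$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propS} $\Rightarrow$ Theorem \ref{thmS}]
Take orthonormal eigenvectors $v_1,\dots,v_k$ for the $k$ largest eigenvalues of $A$.
Let $x$ take the value $x_i=\sqrt n\,((v_1)_i,\dots,(v_k)_i)^T$ with probability $1/n$.
Then $\E xx^T=I$ and $s_1+\dots+s_k=n^{-2}\sum_{i,j}A_{ij}x_i^Tx_j \le \E(x^Tx')_+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propQ}]
Let $x$ take the value $x_i$ with probability $p_i$, and define a symmetric matrix $\Gamma$ by
\[
\Gamma_{ij} = \sqrt{p_ip_j}\,\frac{(x_i^Tx_j)^2-1}{\sqrt{(1+|x_i|^2)(1+|x_j|^2)}}.
\]
The numbers $(x_i^Tx_j)^2$ form the Gram matrix of the symmetric matrices $x_ix_i^T$, so this matrix has rank at most $N=\binom{k+1}2$.
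Subtracting $J$ and rescaling rows and columns, we see that $\Gamma$ has at most $N$ positive eigenvalues.
Hence $(\tr\Gamma)_+^2 \le N\|\Gamma\|^2$.
Here $\tr\Gamma=\E|x|^2-1$.
By the Cauchy--Schwarz inequality the denominator of $\Gamma_{ij}$ is at least $|x_i^Tx_j|+1$, so $\|\Gamma\|^2 \le \E(|x^Tx'|-1)^2$.
\end{proof}

\section{Proof of Proposition \ref{propS}}

Write $\sigma=\sigma_k$, and suppose for a contradiction that $\E(x^Tx')_+>\sigma$. We have
\begin{equation} \label{eq:split}
2\E(x^Tx')_+ = \E|x^Tx'|+|\E x|^2.
\end{equation}
Change the signs of the values of $x$ so that $|\E x|$ is as large as possible. This preserves our assumptions.
Afterwards $\E x=Me$ with $M>0$ and $|e|=1$, and $h:=e^Tx \ge 0$ always, since otherwise one more sign change would increase $|\E x|$.
Write $x=|x|u$ with $|u|=1$, taking $u=e$ if $x=0$. Put $\xi=e^Tu \in [0,1]$, and note that $\E h^2=1$.

The plan is as follows.
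We encode $x$ by a measure $m$ on a sphere and bound the positive part of the inner product by a symmetric kernel $K$.
We write $K(\mu,\mu')=\iint K\,d\mu\,d\mu'$, and regard a polynomial as a kernel by evaluating it at the inner product.
For a reference measure $m^*$ modelled on the extremal graph, and $\nu=m-m^*$, we have
\begin{equation} \label{eq:expand}
K(m,m) = 2K(m,m^*)-K(m^*,m^*)+K(\nu,\nu).
\end{equation}
The first two terms on the right fall short of the desired bound by an explicit amount, and we show that $K(\nu,\nu)$ is at most this amount.
We treat $k=7,23$ first, since the hub of the wheel causes extra work for $k=3$.

The following lemma is a weighted variant of an estimate used in \cite{DL,STW}.

\begin{lemma} \label{lem:Z}
If $z$ is a real function of $x$ and $Z=-\E(z|x|uu^T)$, then $\|Z\|^2 \le \E z^2$.
\end{lemma}
\begin{proof}
We have $\|Z\|^2=-\E(z\,u^TZx) \le (\E z^2)^{1/2}(\E|Zx|^2)^{1/2}$ and $\E|Zx|^2=\|Z\|^2$.
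\end{proof}

\subsection{The cases $k=7$ and $k=23$}

Put $v=\sqrt k\,u$, $\rho=|x|/\sqrt k$ and $\eta=e^Tv \in [0,\sqrt k]$. Then $x=\rho v$, $h=\rho\eta$ and $\E\rho^2=1$.
On the sphere of radius $\sqrt k$, let $m=\E(\rho\,\delta_v)$, and let $m^*$ be the uniform probability measure on $\{\eta=1\}$. Define
\begin{align*}
k=7:&\quad Q(t)=(t+2)^2(875-16t-4t^2), && d=9^4,\ a=\tfrac52,\\
k=23:&\quad Q(t)=(t+\tfrac92)^2(504896+3396t-576t^2), && d=55^4,\ a=\tfrac{14}3.
\end{align*}
The second factor is concave and positive at $\pm k$, so $Q \ge 0$ on $[-k,k]$.
The quartic $Q(t)-dt$ has a double root at $a$ and a root at $k$.
Its leading coefficient is negative and its value at $0$ is positive, so its last root is negative.
Hence $Q(t) \ge dt_+$ on $[-k,k]$, and therefore $Q(m,m)>d\sigma$.

Expand $Q=f_0+f_1t+f_2(t^2-k)+f_3C_3+f_4C_4$, where
\[
C_3=t^3-\frac{3k^2}{k+2}t, \qquad C_4=t^4-\frac{6k^2}{k+4}t^2+\frac{3k^4}{(k+2)(k+4)}.
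\]
These Gegenbauer polynomials are positive semidefinite kernels on our sphere \cite{DGS}, and $f_3,f_4<0$.
For fixed $v$, the first four moments of $v^Tv'$ with respect to $m^*$ are
\[
\eta, \qquad k, \qquad 3k\eta-2\eta^3, \qquad \eta^4+6\eta^2(k-\eta^2)+\tfrac{3(k-1)}{k+1}(k-\eta^2)^2.
\]
This gives $Q(\delta_v,m^*)=b_0+b_1\eta+(\eta-1)^2w(\eta)$ with $b_0+b_1=d\sigma$.
The exact values are listed below, with $\varepsilon=f_0+f_1-d\sigma$.
\[
\begin{array}{c|c|c}
 & k=7 & k=23 \\ \hline
f_0 & 25823/3 & 21430468.96 \\
f_1 & 8740/3 & 4499330.76 \\
f_2 & 7569/11 & 456084 \\
\varepsilon & 100 & 8574.72 \\
b_0 & 8505 & 21429100 \\
b_1 & 2916 & 4492125 \\
w(\eta) & 119+86\eta+11\eta^2 & 4416+6168\eta+1296\eta^2
\end{array}
\]
Let $M_0=\E\rho$. Then $\E(\rho-1)^2=2(1-M_0)$ and $\E(h-1)^2=2(1-M)$, so \eqref{eq:expand} becomes
\begin{equation} \label{eq:exp7}
Q(m,m)=d\sigma-\E\big[b_0(\rho-1)^2+b_1(h-1)^2-2\rho(\eta-1)^2w(\eta)\big]+Q(\nu,\nu).
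\end{equation}

Since $\int vv^Tdm^*=I$, the kernel $t^2-k$ has the same value at $(m,m)$ and at $(\nu,\nu)$, namely $\|\int vv^Td\nu\|^2-k(1-M_0)^2$.
By Lemma \ref{lem:Z} with $z=|x|-\sqrt k$, this value is at most
\[
k\E(\rho-1)^2-k(1-M_0)^2=k(1-M_0^2).
\]
Thus $d\sigma<Q(m,m) \le f_0M_0^2+f_1M^2+kf_2(1-M_0^2)$, that is,
\[
(f_0-kf_2)(1-M_0^2)+f_1(1-M^2)<\varepsilon.
\]
Both terms are nonnegative, so $(f_0-kf_2)(1-M_0)$ and $f_1(1-M)$ are at most $\varepsilon$. Consequently
\begin{align*}
Q(\nu,\nu) &\le (f_0-kf_2)(1-M_0)^2+f_1(1-M)^2+kf_2\E(\rho-1)^2 \\
&\le (kf_2+\tfrac\varepsilon2)\E(\rho-1)^2+\tfrac\varepsilon2\E(h-1)^2.
\end{align*}
Take $(\alpha,\beta)=(3638,2866)$ for $k=7$ and $(\alpha,\beta)=(10^7,4\cdot10^6)$ for $k=23$.
Then $\alpha \le b_0-kf_2-\varepsilon/2$ and $\beta \le b_1-\varepsilon/2$.
By \eqref{eq:exp7}, we reach the contradiction $Q(m,m) \le d\sigma$ once we show
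\[
\alpha(\rho-1)^2+\beta(\rho\eta-1)^2 \ge 2\rho(\eta-1)^2w(\eta).
\]
Put $r(\eta)=\sqrt{(\alpha+\beta)(\alpha+\beta\eta^2)}$. By the AM--GM inequality, the left side is at least
\[
2\rho\,(r(\eta)-\alpha-\beta\eta)=2\rho(\eta-1)^2\,\frac{\alpha\beta}{r(\eta)+\alpha+\beta\eta}.
\]
For $\eta \ge 0$ the fraction decreases and $w$ increases, so it suffices to compare them at $\eta=\sqrt k$.
For $k=7$ the fraction exceeds $440$ and $w<424$.
For $k=23$ the fraction exceeds $590000$ and $w<64000$.
This settles both cases.

\subsection{The case $k=3$: the kernel}

The constants below are algebraic numbers with exact definitions.
We display rounded values, which are used only in estimates.

Apply Proposition \ref{propQ} to $\sqrt c\,x$ with $c=\sqrt5/3$.
This gives $3c^2-2c\E|x^Tx'|+1 \ge (3c-1)^2/6$, that is, $\E|x^Tx'| \le (1+\sqrt5)/2$. By \eqref{eq:split},
\begin{equation} \label{eq:M}
M>0.9721.
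\end{equation}

Let $q$ be as in \eqref{eq:q}, and let $p_0=1-q$ and $p_1=\dots=p_5=q/5$ be the weights of the wheel.
Let $(\sqrt{1-q}\,H,\sqrt q\,h_0)$ be the positive unit eigenvector of \eqref{eq:quot}.
Put $y_0=He$, and let $y_1,\dots,y_5$ be the vertices of a regular pentagon with centre $h_0e$ and circumradius $\sqrt{2/q}$, in a plane orthogonal to $e$.
With $\Delta=\theta_2I+(\theta_1-\theta_2)ee^T$, the coordinates of the $y_i$ give orthonormal eigenvectors in the sense that
\begin{equation} \label{eq:eig}
\sum_j p_jy_jy_j^T=I, \qquad \sum_j (I+A_W)_{ij}\,p_jy_j=\Delta y_i.
\end{equation}
First order perturbation gives $d\theta_1/dq=\theta_1(h_0^2-H^2)$.
As $\theta_1+2\theta_2$ is stationary, $\theta_1H^2=\theta_1h_0^2+2\theta_2/q$.
So the six numbers $y_i^T\Delta y_i$ are equal. Their weighted mean is $\tr\Delta=\sigma$, and hence
\begin{equation} \label{eq:ell}
y_i^T\Delta y_i=\sigma \qquad (0 \le i \le 5).
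\end{equation}

Let $u_i=y_i/|y_i|$, $R=|y_1|$ and $\xi_0=h_0/R$.
Two distinct vectors among $u_1,\dots,u_5$ have inner product $a$ if they are neighbours and $-b$ otherwise. Numerically,
\begin{gather*}
\theta_1 \approx 0.762031, \quad \theta_2 \approx 0.259768, \quad H \approx 1.296834, \quad h_0 \approx 0.912388,\\
R \approx 1.823172, \quad \xi_0 \approx 0.500440, \quad a \approx 0.482067, \quad b \approx 0.355966.
\end{gather*}
We now work on the unit sphere, with $m=\E(|x|\delta_u)$ and $m^*=\sum_ip_i|y_i|\delta_{u_i}$.

Let $Q(t)=t+(1-t)\varphi(t)$ with $\varphi(t)=(t-a)^2(\alpha+\beta t)$, where $\alpha \approx 0.415681$ and $\beta \approx 0.117659$ are determined by $Q(-b)=Q'(-b)=0$.
In terms of the Legendre polynomials $P_j$, we have $Q=\sum_{j=0}^4f_jP_j$ with
\[
(f_0,\dots,f_4) \approx (0.298291,\ 0.419221,\ 0.383214,\ -0.073833,\ -0.026894).
\]
The polynomial $Q$ agrees with $t_+$ at $1$, $a$ and $-b$, but not at $\xi_0$, so we correct it near the hub. Let
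\begin{gather*}
G(t)=g_0+g_1t+g_4P_4(t)=(1-t)\gamma(t), \\
g_0=-g_1-g_4, \qquad \gamma(t)=-\tfrac58g_4(1+t)(1+7t^2)-g_1,
\end{gather*}
where $g_1,g_4$ are determined by $\gamma(\xi_0)=\varphi(\xi_0)$ and $\gamma'(\xi_0)=\varphi'(\xi_0)$. Then
\[
(g_0,g_1,g_4) \approx (-0.003174,\ 0.005282,\ -0.002108).
\]
Set $g_2=g_3=0$, let $\chi$ be the indicator function of the cap $\{\xi \ge 0.9\}$, and define
\[
K(u,u')=Q(t)-(\chi(u)+\chi(u'))\,G(t), \qquad t=u^Tu'.
\]

\begin{lemma} \label{lem:K}
We have $K(u,u') \ge t_+$, with equality if $u,u' \in \{u_0,\dots,u_5\}$.
\end{lemma}
\begin{proof}
The equalities hold by construction.
On $[-1,1]$ we have $\varphi \ge 0$. The quadratic $Q(t)/(t+b)^2$ is concave and positive at $\pm1$, so $Q \ge 0$ there too. Hence $Q \ge t_+$.

For $-1 \le t \le 0$ we have $(1+t)(1+7t^2) \le 1+\frac{28}{27}$, so $G \le 0$ and the claim follows.
On $[0,1]$ we have $\varphi''>0.6$ and $\gamma''<0.08$, so $\varphi-\gamma$ and $\varphi-2\gamma$ are convex.
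The first has a double zero at $\xi_0$, so it is nonnegative. This covers the case of one point in the cap.
The second is negative at $\xi_0$ and positive at $0.62$, so it is positive on $[0.62,1]$.
This covers the case of two points in the cap, for then $t \ge 2\cdot0.9^2-1=0.62$.
\end{proof}

It follows that $K(m,m)>\sigma$, and, by \eqref{eq:eig}, that $K(m^*,m^*)=\sigma$.

Let $L(\xi)=c_0-c_1\xi$ be the affine function with $L(\xi_0)=R$ and $L(1)=H$, so that $c_0 \approx 2.350436$ and $c_1 \approx 1.053602$.
We measure the distance of $x$ from the wheel by
\[
z=|x|-L(\xi), \qquad \Omega=(\xi-\xi_0)^2(1-\xi),
\]
and by the numbers $\zeta,\omega \ge 0$ with
\[
\zeta^2=\E z^2, \qquad \omega^2=\E(0.3\,\xi^2z^2+0.5\,\Omega).
\]
By \eqref{eq:expand}, Lemmas \ref{lem:lin} and \ref{lem:quad} below give the contradiction $K(m,m) \le \sigma$.

\subsection{The case $k=3$: the two estimates}

\begin{lemma} \label{lem:lin}
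We have $2K(m,m^*) \le 2\sigma-0.2\,\zeta^2-\omega^2$.
\end{lemma}
\begin{proof}
A regular pentagon averages trigonometric polynomials of degree at most $4$ exactly.
So the addition theorem gives $P_j(\delta_u,m^*)=\pi_jP_j(\xi)$ for $j \le 4$, where $\pi_j=p_0H+qRP_j(\xi_0)$.
Hence $K(\delta_u,m^*)=U(\xi)$, with $U=U_0-\chi U_1$ and
\begin{align*}
U_0&=\sum_j(f_j\pi_j-p_0Hg_j)P_j \\
&\approx 0.501424+0.370383\xi+0.023466\xi^2+0.070919\xi^3+0.022153\xi^4,\\
U_1&=\sum_jg_j\pi_jP_j \approx -0.005458+0.005220\xi+0.000355P_4(\xi).
\end{align*}
By Lemma \ref{lem:K} and \eqref{eq:eig}, we have $U(\xi) \ge u^T\Delta y_i$ on the sphere, with equality at $u=u_i$.
Comparing values, and derivatives along the meridian through $u_1$, and using \eqref{eq:ell}, we get the exact relations
\begin{equation} \label{eq:contact}
U(1)=\sigma/H, \qquad U(\xi_0)=\sigma/R, \qquad U'(\xi_0)=(\theta_1-\theta_2)h_0.
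\end{equation}
Let $V$ be the cubic with leading coefficient $0.07$ that also satisfies \eqref{eq:contact}:
\[
V \approx \theta_2R+(\theta_1-\theta_2)h_0\xi+(\xi-\xi_0)^2(0.155866+0.07\xi).
\]

We claim that $U \le V$ on $[0,1]$.
Write $[F]$ for the divided difference of $F$ at the nodes $\xi_0,\xi_0,1,\xi$, where $\xi \ne \xi_0,1$.
Then $V-U=([U]-0.07)\,\Omega$. We have $[U_0]>0.115+0.022\xi$ and
\[
[\chi U_1]=\frac1{1-\xi}\left(\frac{U_1(1)}{(1-\xi_0)^2}-\frac{\chi U_1(\xi)}{(\xi-\xi_0)^2}\right).
\]
Here $0<U_1(1)<0.00012$ and $U_1'<0.0088$.
So $[\chi U_1]<0.005$ for $\xi<0.9$, and $[\chi U_1] \le 0.0088/(\xi-\xi_0)^2<0.056$ for $\xi \ge 0.9$.
In both cases $[U]>0.07$, as claimed.

Let $D(\xi)=u^T\Delta u=\theta_2+(\theta_1-\theta_2)\xi^2$. Since $\E|x|^2D=\sigma$, we have $2\sigma-2K(m,m^*) \ge \E S$, where
\[
S=\sigma+|x|^2D-2|x|V=Dz^2+2(DL-V)z+(\sigma+DL^2-2LV).
\]
By \eqref{eq:ell} and \eqref{eq:contact}, both polynomials in parentheses vanish at $\xi_0$ and at $1$, and the second has a double zero at $\xi_0$. Dividing out these factors gives
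\begin{align*}
DL-V&=(\xi-\xi_0)(1-\xi)\,r_1, & r_1 &\approx 0.59919\xi-0.19569,\\
\sigma+DL^2-2LV&=\Omega\,r_2, & r_2 &\approx 1.22516-0.70506\xi.
\end{align*}
On $[0,1]$ we have
\begin{gather*}
D-0.2-0.3\xi^2 \ge 0.059+0.2\xi^2, \qquad r_2-0.5 \ge 0.72(1-\xi),\\
r_1^2 \le 0.04+0.13\xi^2 \le 0.72\,(0.059+0.2\xi^2).
\end{gather*}
So $S-(0.2+0.3\xi^2)z^2-0.5\,\Omega$, as a quadratic in $z$, has positive leading coefficient and nonpositive discriminant.
It is therefore nonnegative, and we take expectations.
\end{proof}

\begin{lemma} \label{lem:quad}
We have $K(\nu,\nu) \le 0.2\,\zeta^2+\omega^2$.
\end{lemma}
\begin{proof}
The kernels $P_j$ are positive semidefinite, so $\|\mu\|_j=P_j(\mu,\mu)^{1/2}$ is a seminorm on signed measures. We have
\begin{equation} \label{eq:Knu}
K(\nu,\nu)=\sum_jf_j\|\nu\|_j^2-2\sum_jg_jP_j(\chi\nu,\nu).
\end{equation}
Let $\nu_0=\int d\nu$ and $\nu_1=\int\xi\,d\nu$.
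Then $\int u\,d\nu=\nu_1e$, so $\|\nu\|_j=|\nu_j|$ for $j=0,1$.
Let $Z=\int L(\xi)uu^Td\nu$. Since $\int L(\xi)uu^Tdm^*=I$, we have $Z=-\E(z|x|uu^T)$, and Lemma \ref{lem:Z} gives $\|Z\| \le \zeta$.

\emph{Step 1: degree $1$.}
The product $(h-h_0)(h-H)$ vanishes on the wheel, and $h^2$ has mean $1$ for both $x$ and the wheel.
Hence $(h_0+H)\nu_1=-\E(h-h_0)(h-H)$.
Let $\tau=\min(|h-h_0|,|h-H|)$. The Cauchy--Schwarz inequality and \eqref{eq:M} give
\[
\nu_1^2 \le \frac{\E[(h-h_0)^2+(h-H)^2]}{(h_0+H)^2}\,\E\tau^2 \le 0.045\E\tau^2,
\]
because the numerator equals $2+h_0^2+H^2-2(h_0+H)M$. Next, $h=\xi z+\xi L$ and
\[
\xi L-h_0=(\xi-\xi_0)(R-c_1\xi), \qquad H-\xi L=(1-\xi)(H-c_1\xi).
\]
On $[0,0.7]$ we have $(R-c_1\xi)^2 \le 4(1-\xi)$, by convexity and the values at the endpoints.
On $[0.7,1]$ we have $(1-\xi)(H-c_1\xi)^2<0.1<4(\xi-\xi_0)^2$.
Therefore $\tau \le |\xi z|+2\sqrt\Omega$, so $\E\tau^2 \le (\frac{10}3+8)\omega^2$ and
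\begin{equation} \label{eq:nu1}
\nu_1^2 \le 0.51\,\omega^2.
\end{equation}

\emph{Step 2: degrees $0$, $2$ and $3$.}
Take $e$ as the first basis vector, and let $F^\circ$ denote the traceless part of a matrix $F$. Put $T=\int uu^Td\nu$ and
\[
\Theta_{ijl}=\int\Big(u^iu^ju^l-\tfrac15(\delta_{ij}u^l+\delta_{il}u^j+\delta_{jl}u^i)\Big)d\nu,
\]
where the $u^i$ are the coordinates of $u$.
Then $\|\nu\|_2^2=\frac32\|T^\circ\|^2$ and $\|\nu\|_3^2=\frac52\|\Theta\|^2$.
The tensor $\Theta$ is symmetric and traceless, so $\Theta_{11l}^2 \le 2(\Theta_{22l}^2+\Theta_{33l}^2)$ for each $l$.
The traceless matrix
\[
N=(\Theta_{1jl})_{j,l}=\int\xi uu^Td\nu-\tfrac15\nu_1(I+2ee^T)
\]
therefore satisfies
\[
\|\Theta\|^2 \ge \Theta_{111}^2+\tfrac72(\Theta_{112}^2+\Theta_{113}^2)+3\sum_{j,l>1}\Theta_{1jl}^2 \ge \tfrac53\|N\|^2.
\]
Here the first inequality uses $l=2,3$, and the second uses $l=1$.

Now set $Y=c_0T-c_1N=Z+\frac15c_1\nu_1(I+2ee^T)$. By \eqref{eq:nu1},
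\[
\|Y\| \le \zeta+\tfrac{\sqrt{11}}5c_1|\nu_1| \le \zeta+\omega/2.
\]
Put $\kappa_2=\frac32f_2$, $\kappa_3=\frac{25}6|f_3|$ and $\kappa=c_0^2/\kappa_2-c_1^2/\kappa_3 \approx 6.0025$.
Since $c_0T^\circ=Y^\circ+c_1N$, the Cauchy--Schwarz inequality gives $\kappa_2\|T^\circ\|^2 \le \|Y^\circ\|^2/\kappa+\kappa_3\|N\|^2$.
Also $\tr Y=c_0\nu_0$, $3f_0/c_0^2<0.163$ and $\|Y\|^2=\|Y^\circ\|^2+\frac13(\tr Y)^2$. We conclude that
\begin{equation} \label{eq:023}
\begin{gathered}
f_0\nu_0^2+f_2\|\nu\|_2^2+f_3\|\nu\|_3^2 \le 0.167\,(\zeta+\omega/2)^2, \\
|\nu_0| \le 0.737\,(\zeta+\omega/2).
\end{gathered}
\end{equation}

\emph{Step 3: the cap.}
Let
\[
X=\frac{ee^T-\xi_0^2I}{H(1-\xi_0^2)}, \qquad \psi=\chi-L(\xi)\,u^TXu.
\]
Then $\|X\|<1$, and $\psi$ vanishes at $\xi=\xi_0$ and at $\xi=1$.
So $\int\chi\,d\nu=\int\psi\,dm+\tr(XZ)$. Moreover
\[
\chi\nu=\Big(\int\chi\,d\nu\Big)\delta_e+\int\chi(u)(\delta_u-\delta_e)\,dm(u),
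\]
and $\|\delta_u-\delta_e\|_j^2=2(1-P_j(\xi)) \le j(j+1)(1-\xi)$. Hence
\[
\|\chi\nu\|_j \le \zeta+\E(|x|w_j), \qquad w_j=|\psi|+\chi\sqrt{j(j+1)(1-\xi)}.
\]
For $0 \le \xi<0.9$, we use $L(\xi)(\xi+\xi_0) \le (c_0+c_1\xi_0)^2/(4c_1)<1.966$ and $H(1-\xi_0^2)>0.972$ to get
\[
w_j^2 \le 4.1\,(\xi-\xi_0)^2 \le (5+45\xi^2)\,\Omega.
\]
The last step is immediate for $\xi \le 0.18$, and follows from $45\xi(1-\xi) \ge 4.05$ otherwise.
For $\xi \ge 0.9$ we have $|d\psi/d\xi| \le 3$, so $|\psi| \le 3(1-\xi) \le \sqrt{1-\xi}$ and
\[
w_j^2 \le \big(1+\sqrt{j(j+1)}\big)^2\,\Omega/0.1596.
\]
Thus on all of $[0,1]$ we have $w_j^2 \le (5+c\xi^2)\Omega$, with $c=45$ for $j=0,1$ and $c=227$ for $j=4$.
Since $\E|x|^2(5+c\xi^2)=15+c$ and $\E\Omega \le 2\omega^2$, the Cauchy--Schwarz inequality yields
\begin{equation} \label{eq:cap}
\|\chi\nu\|_0,\ \|\chi\nu\|_1 \le \zeta+11\omega, \qquad \|\chi\nu\|_4 \le \zeta+22\omega.
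\end{equation}

\emph{Step 4: adding up.}
By \eqref{eq:nu1} and \eqref{eq:023}, we have $f_1\nu_1^2 \le 0.214\,\omega^2$ and $|g_0\nu_0|+|g_1\nu_1| \le 0.0024\,\zeta+0.005\,\omega$.
As $f_4<0$, completing the square gives
\[
f_4\|\nu\|_4^2-2g_4P_4(\chi\nu,\nu) \le \frac{g_4^2}{|f_4|}\|\chi\nu\|_4^2 \le 0.00017\,\|\chi\nu\|_4^2.
\]
Inserting these bounds, \eqref{eq:023} and \eqref{eq:cap} into \eqref{eq:Knu}, we obtain
\begin{align*}
K(\nu,\nu) &\le 0.167(\zeta+\omega/2)^2+0.214\,\omega^2+2(\zeta+11\omega)(0.0024\,\zeta+0.005\,\omega)\\
&\qquad+0.00017(\zeta+22\omega)^2\\
&\le 0.172\,\zeta^2+0.24\,\zeta\omega+0.45\,\omega^2.
\end{align*}
This is at most $0.2\,\zeta^2+\omega^2$, because $0.12^2<0.028\cdot0.55$.
\end{proof}

This completes the case $k=3$, and with it the proof of Proposition \ref{propS}.

\end{document}
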